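\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\OF}{\mathcal O_F}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\Nm}{\mathcal N}
\newcommand{\SVi}{\mathcal S_V^i}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Rep}{Rep}
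\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Higher mod $p$ Satake transforms: a short proof]{Higher mod $p$ Satake transforms:\\ a short proof of the image theorem for $\GL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhatia, Jain, Perdue and Savoie proved that, for a non-Steinberg Serre weight of $\GL_2(F)$, the higher mod $p$ Satake transform in an interior degree has image $k[x,y^{\pm1}]/(x^R)$, with $R$ one of three explicit consecutive integers. We give a short proof, which also covers the Steinberg weights. Their double-coset formula is deduced from its known degree-zero case by applying Heyer's functor to the counit of compact induction. The three possible values of $R$ come from reversing the order of a product of two linear maps. As a complement, we determine $R$ exactly.
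\end{abstract}

\maketitle

\section{Introduction}

The Satake transform sends a spherical function on a $p$-adic reductive group $G$ to its constant term along the unipotent radical of a parabolic subgroup $P=UM$. Herzig \cite{Her} introduced a version in characteristic $p$, with coefficients in a representation $V$ of a maximal compact subgroup $K$. Heyer \cite{Hey} showed that it is the degree-zero member of a family of algebra homomorphisms
\[
\SVi:\HH_G(V)\longrightarrow\HH_M\bigl(H^i(K_U,V)\bigr),\qquad 0\le i\le\dim K_U,
\]
where $K_U=K\cap U$. These \emph{higher mod $p$ Satake transforms} are defined through an adjoint functor between derived categories.

Bhatia, Jain, Perdue and Savoie \cite{BJPS} found explicit formulas for them. Their main theorem, \cite[Theorem~1.3]{BJPS}, uses these formulas to describe the image for $\GL_2(F)$. The purpose of this note is to give a short proof of that theorem, including the formulas on which it rests. No result of \cite{BJPS} is assumed.

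\subsection{Main results}
The standing hypotheses are in Subsection~\ref{ss:notation}. Put $\Pi=\ind_K^GV$. For $g\in P$, put $K_{U,g}=K_U\cap gK_Ug^{-1}$. The homomorphism $K_{U,g}\to K_U$, $u\mapsto g^{-1}ug$, is compatible with the map $\Pi\to V$, $\psi\mapsto\psi(g)$, and together they induce
\[
\ev_g^{(i)}:H^i(K_U,\Pi)\longrightarrow H^i(K_{U,g},V).
\]
The first two statements are \cite[Theorems~1.1 and~1.2]{BJPS}; see Remark~\ref{rem:forms}.

\begin{theorem}[Double-coset formula]\label{thm:formula}
Let $V$ be a smooth representation of $K$, let $\Phi\in\HH_G(V)$, and let $\phi:V\to\Pi$ be the map $v\mapsto\Phi([1,v])$. For all $m\in M$,
\[
\SVi(\Phi)(m)=C_m^{(i)}\circ\phi_*,\qquad\text{where}\quad
C_m^{(i)}=\sum_{g\in K_U\backslash mU/K_U}\cores_{K_{U,g}}^{K_U}\circ\ev_g^{(i)}.
\]
\end{theorem}

Next let $G=\GL_n(F)$ and $K=\GL_n(\OF)$, and let $P=UT$ be the upper triangular Borel subgroup. For $I\subseteq\{1,\dots,n\}$, let $t_I$ be the diagonal matrix whose entries are $\varpi$ on $I$ and $1$ off $I$. The standard Hecke operator $T_j$ is supported on $Kt_{\{1,\dots,j\}}K$.

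\begin{theorem}[Standard generators for $\GL_n$]\label{thm:GLn}
The function $\SVi(T_j)$ vanishes outside the cosets $K_Tt_I$ with $\#I=j$. For such $I$,
\[
\SVi(T_j)(t_I)=\cores_{K_{U,t_I}}^{K_U}\circ\,T_{j,I},
\]
where $T_{j,I}:H^i(K_U,V)\to H^i(K_{U,t_I},V)$ is induced by $u\mapsto t_I^{-1}ut_I$ and $T_j(t_I):V\to V$.
\end{theorem}

Now take $n=2$, and let $V$ be a Serre weight, that is, an irreducible smooth representation of $K$. Then $\HH_G(V)=k[T_1,T_2^{\pm1}]$. Put $t_{r,s}=\diag(\varpi^r,\varpi^s)$. The cosets $K_Tt_{r,s}$ with $r\ge s$ form the dominant cone, and those with $r\le s$ the antidominant cone. Here is the main theorem, which \cite{BJPS} proves for non-Steinberg $V$.

\begin{theorem}[The image for $\GL_2$]\label{thm:main}
Let $V$ be any Serre weight.
\begin{enumerate}
\item The images of $\mathcal S_V^0$ and $\mathcal S_V^{ef}$ are isomorphic to $k[x,y^{\pm1}]$. Their supports are the antidominant and the dominant cone, respectively.
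\item For $1\le i\le ef-1$ there is a positive integer $R_i(V)$ with
\[
\im\SVi\cong k[x,y^{\pm1}]/\bigl(x^{R_i(V)}\bigr).
\]
It satisfies $R_i(V)=R_{ef-i}(V)$ and
\[
R_i(V)\in\{e-1-r_i,\ e-r_i,\ e+1-r_i\},\qquad r_i=\left\lfloor\frac{\min\{i,ef-i\}-1}{f}\right\rfloor .
\]
\end{enumerate}
In both parts, $\SVi(T_1)$ corresponds to $x$ and $\SVi(T_2)$ to $y$.
\end{theorem}

The last result goes beyond \cite{BJPS} and is not needed for Theorem~\ref{thm:main}. Let $d_j\in\{0,\dots,p-1\}$, for $j\in\Z/f\Z$, be the symmetric-power exponents of $V$ (Subsection~\ref{ss:weights}). Put
\[
\ell_j=e-1+\mathbf 1_{d_j=0}+\mathbf 1_{d_{j-1}=p-1}.
\]

\begin{theorem}[The exact thickness]\label{thm:exact}
For $1\le i\le ef-1$, the integer $R_i(V)$ is the least $n\ge1$ such that
$\sum_{j}\max\{\ell_j-n,0\}<\min\{i,ef-i\}$.
\end{theorem}

\subsection{Notation and assumptions}\label{ss:notation}
Let $F/\Q_p$ be a finite extension with ring of integers $\OF$, uniformizer $\varpi$, ramification index $e$, and residue field $k_F$ of order $q=p^f$. Let $k$ be a field of characteristic $p$. When discussing Serre weights we fix an embedding $k_F\subseteq k$, as in \cite{BJPS}. We write $\Rep_k$ for categories of smooth $k$-representations.

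Let $G$ be the group of $F$-points of a connected reductive group, and $P=UM$ a parabolic subgroup. For a subgroup $Q$ of $G$ write $K_Q=K\cap Q$. We assume that $K$ is open and compact modulo the center, that $G=PK$, and that $K_P=K_UK_M$.

The space $\ind_K^GV$ consists of the functions $\psi:G\to V$ that satisfy $\psi(\kappa g)=\kappa\psi(g)$ for $\kappa\in K$ and are supported on finitely many cosets $Kg$. The group $G$ acts by right translation. The function supported on $K$ with value $v$ at $1$ is $[1,v]$, and $[g,v]=g[1,v]$. We regard $\Phi\in\HH_G(V)=\End_G(\ind_K^GV)$ also as a function $G\to\End_k(V)$, by $\Phi(g)v=\Phi([1,v])(g)$. Composition then becomes convolution. The same conventions apply to $M$ and $K_M$.

\subsection{Heyer's construction}
Put $d=\dim K_U$. Heyer constructs a left adjoint $L(U,-)$ of derived parabolic induction, a smooth character $\delta_P$, and an isomorphism of triangulated functors
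\[
L\bigl(U,\ind_K^G(-)\bigr)\cong\delta_P\otimes\ind_{K_M}^M\mathrm RH^0(K_U,-)[d];
\]
see \cite[\S4.3]{Hey}. The functors $\LL^i=\delta_P^{-1}\otimes H^{i-d}L(U,-)$ therefore form a $\delta$-functor from $\Rep_k(G)$ to $\Rep_k(M)$, and
\begin{equation}\label{eq:heyer}
\LL^i(\ind_K^GV)\cong\ind_{K_M}^MH^i(K_U,V)
\end{equation}
as $\delta$-functors of $V\in\Rep_k(K)$. We treat \eqref{eq:heyer} as an identification. The transforms are \emph{defined} by $\SVi(\Phi)=\LL^i(\Phi)$. This is the indexing of \cite{BJPS}; our degree $i$ is Heyer's $d-i$.

Besides the definition, we use only that degree zero gives Herzig's transform.

\begin{theorem}[{\cite[Theorem~4.3.2(b)]{Hey}}]\label{thm:heyer}
For $V\in\Rep_k(K)$, $\Phi\in\HH_G(V)$, $v\in V^{K_U}$ and $m\in M$,
\[
\LL^0(\Phi)([1,v])(m)=\sum_{u\in U/K_U}\Phi([1,v])(mu).
\]
\end{theorem}

The same formula then holds for every $G$-map $\Phi:\ind_K^GW\to\ind_K^GV$ and $v\in W^{K_U}$. To see this, regard $\Phi$ as an off-diagonal element of $\HH_G(W\oplus V)$.

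\subsection{Relation to earlier work}
In \cite[\S2, Appendices~A and~B]{BJPS}, the double-coset formula is proved by building an explicit isomorphism over the positive monoid of $M$ in every degree, and then matching it with \eqref{eq:heyer} by the calculus of mates. This is the longest part of their argument, and we need neither step. They use the universality of $\delta$-functors to compare explicit maps with one another. We apply it once, to Heyer's functor itself. The resulting sum has the classical shape of a Hecke operator on group cohomology \cite{RW}.

For $\GL_2$ we keep the plan of \cite[\S4]{BJPS}. It splits $\SVi(T_1)$ into two operators, compares one of them with its analogue for the trivial weight, and shows that the two are adjoint and annihilate each other. Our proof of adjointness is a condensed form of theirs. Their analysis of nilpotence in a basis of cocycles is replaced by the fact that $\alpha\beta$ and $\beta\alpha$ have nilpotence indices differing by at most one, an easy case of a theorem of Flanders \cite{Fl}. Their power-sum computations are replaced by an identity for the norm element, and this removes the non-Steinberg hypothesis.

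The proof of Theorem~\ref{thm:exact} uses $\Tor$ groups over $k[[K_U]]$ together with the endomorphism given by $\varpi$, a viewpoint due to Emerton \cite{Em} and Schraen \cite{Sch}. The coordinates we choose on this ring are standard; see for instance \cite{BHHMS}. For Satake morphisms on derived Hecke algebras, which we do not treat, see \cite{KP}.

\section{An explicit formula for the higher Satake transforms}

We first show that $V\mapsto H^*(K_U,\ind_K^GV)$ is a universal $\delta$-functor. We then express all the transforms through a morphism out of this functor.

\subsection{Mackey decomposition}

\begin{lem}\label{lem:mackey}
The maps $\ev_g^{(i)}$ give an isomorphism
\[
H^i(K_U,\Pi)\xrightarrow{\ \sim\ }\bigoplus_{g\in K_P\backslash P/K_U}H^i(K_{U,g},V).
\]
A morphism out of the $\delta$-functor $V\mapsto H^*(K_U,\ind_K^GV)$ is determined by its degree-zero part.
\end{lem}

\begin{proof}
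Since $G=KP$, we have $K\backslash G/K_U=K_P\backslash P/K_U$. The functions in $\Pi$ supported on $KgK_U$ form a representation of $K_U$. Evaluation at $g$ exhibits it as coinduced from the open subgroup $K_U\cap g^{-1}Kg=g^{-1}K_{U,g}g$, which acts on $V$ through conjugation by $g$. Cohomology commutes with direct sums, so the first claim is Shapiro's lemma.

An injective object of $\Rep_k(K)$ is acyclic for every compact subgroup of $K$. For injective $V$, the right side therefore vanishes when $i>0$. So the $\delta$-functor is effaceable, and hence universal \cite[Proposition~2.2.1]{Gr}.
\end{proof}

The set $K_U\backslash mU/K_U$ injects into $K_P\backslash P/K_U$. Hence, on any given class, only finitely many terms of $C_m^{(i)}$ are nonzero. Corestrictions and maps induced by compatible pairs commute with connecting maps. So, for any fixed choice of representatives $g$, the family $C_m=(C_m^{(i)})_i$ is a morphism of $\delta$-functors of $V$.

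\subsection{The double-coset formula}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Regard $\Pi$ as a representation of $K$, and consider the counit
\[
\varepsilon:\ind_K^G\Pi\longrightarrow\Pi=\ind_K^GV,\qquad[g,\psi]\longmapsto g\psi .
\]
Using \eqref{eq:heyer} for $\Pi$ and for $V$, define
\[
E_m^{(i)}:H^i(K_U,\Pi)\longrightarrow H^i(K_U,V),\qquad E_m^{(i)}(\zeta)=\LL^i(\varepsilon)([1,\zeta])(m).
\]
Every Hecke operator factors as $\Phi=\varepsilon\circ\ind_K^G(\phi)$. By the naturality of \eqref{eq:heyer}, the map $\LL^i(\ind_K^G\phi)$ sends $[1,\xi]$ to $[1,\phi_*\xi]$. Therefore
\[
\SVi(\Phi)(m)=E_m^{(i)}\circ\phi_*,
\]
and it remains to prove $E_m=C_m$.

As $V$ varies, $\varepsilon$ is a natural transformation between exact functors $\Rep_k(K)\to\Rep_k(G)$. Hence the maps $\LL^i(\varepsilon)$ form a morphism of $\delta$-functors of $V$, and so do the maps $E_m^{(i)}$. By Lemma~\ref{lem:mackey} it suffices to compare $E_m$ and $C_m$ in degree zero.

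Let $\psi\in\Pi^{K_U}$. Apply Theorem~\ref{thm:heyer} to $\varepsilon$, noting that $\varepsilon([1,\psi])=\psi$, and split $mU/K_U$ into $K_U$-orbits. The stabilizer of $gK_U$ is $K_{U,g}$, so
\[
E_m^{(0)}(\psi)=\sum_{h\in mU/K_U}\psi(h)
=\sum_{g\in K_U\backslash mU/K_U}\ \sum_{u\in K_U/K_{U,g}}u\,\psi(g)=C_m^{(0)}(\psi).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:forms}
Both forms of \cite[Theorem~1.1]{BJPS} follow. Summing over $m\in K_M\backslash M$ gives
\[
\SVi(\Phi)([1,\xi])=\sum_{g\in K_P\backslash P/K_U}\bigl[\pr_M(g^{-1}),\ \cores_{K_{U,g}}^{K_U}\ev_g^{(i)}(\phi_*\xi)\bigr].
\]
The term indexed by $g$ equals $\LL^i(\varepsilon)([1,\zeta_g])$, where $\zeta_g$ is the corresponding Mackey component of $\phi_*\xi$, so it does not depend on the representative. Inserting the usual cochain formula for corestriction gives, on a homogeneous cocycle $\zeta$,
\[
(C_m^{(i)}\zeta)(\sigma_0,\dots,\sigma_i)=\sum_h\zeta(h^{-1}\sigma_0h_0,\dots,h^{-1}\sigma_ih_i)(h).
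\]
Here $h$ runs over the representatives $ug$ of $mU/K_U$ used above, and $h_l$ is the representative of $\sigma_l^{-1}hK_U$. We need neither form below.
\end{remark}

\section{The standard Hecke generators for \texorpdfstring{$\GL_n(F)$}{GLn(F)}}

For a standard generator, at most one double coset contributes to Theorem~\ref{thm:formula}.

\begin{proof}[Proof of Theorem~\ref{thm:GLn}]
For $\Phi=T_j$, the map $\ev_g^{(i)}\circ\phi_*$ is induced by $u\mapsto g^{-1}ug$ and $T_j(g)$. Suppose that $g\in mU$ and $T_j(g)\ne0$. The lattice $g\OF^n$ lies between $\varpi\OF^n$ and $\OF^n$, and its image in $k_F^n$ has codimension $j$. By echelon form, every subspace of $k_F^n$ is a $K_U$-translate of a coordinate subspace. Hence $g=ut_I\kappa$ with $u\in K_U$, $\#I=j$ and $\kappa\in K$.

The matrix $\kappa$ is upper triangular, so comparing diagonals gives $m\in K_Tt_I$. If $m=t_I$, the same comparison gives $\kappa\in K_U$. Thus for $m=t_I$ only the double coset $K_Ut_IK_U$ contributes.
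\end{proof}

\section{The image for \texorpdfstring{$\GL_2(F)$}{GL2(F)}}

From now on $n=2$ and $V$ is a Serre weight. We identify $\OF$ with $K_U$ by $x\mapsto u(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$, and we abbreviate $H^i(\OF,W)$ to $H^i(W)$.

\subsection{Serre weights and cohomology}\label{ss:weights}
We recall the description of weights and Hecke operators from \cite{BL,Her}. Up to a determinant twist, $V=\bigotimes_{j=0}^{f-1}\Sym^{d_j}(k^2)$ with $0\le d_j\le p-1$. Here $K$ acts on the $j$-th factor through $\GL_2(k_F)$ and the $p^j$-th power map. The Steinberg weights are those with every $d_j=p-1$.

The monomials $\bigotimes_jX^{d_j-c_j}Y^{c_j}$ form a basis of $V$. Let $\pi_X$ and $\pi_Y$ be the coordinate projections onto $v_X=\bigotimes_jX^{d_j}$ and $v_Y=\bigotimes_jY^{d_j}$. Then
\begin{equation}\label{eq:pi}
\im\pi_X=V^{K_U},\qquad\ker\pi_Y=\ker(V\to V_{K_U}).
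\end{equation}
The monomials $T_1^nT_2^m$ with $n\ge0$ and $m\in\Z$ form a basis of $\HH_G(V)$, and
\[
T_1(t_{1,0})=\pi_Y,\qquad T_1(t_{0,1})=\pi_X,\qquad T_2(t_{1,1})=1.
\]
For $r<p$, the space $\Sym^r(k^2)$ has a nondegenerate $\SL_2$-invariant bilinear form, which pairs $X^{r-c}Y^c$ only with $X^cY^{r-c}$. So $V$ has a nondegenerate $K_U$-invariant form satisfying
\begin{equation}\label{eq:form}
(\pi_Yv,w)=(v,\pi_Xw).
\end{equation}

Let $W$ be an $\OF$-module on which $\varpi\OF$ acts trivially, such as $V$ or $k$. Let $W_0$ be the same space with trivial action. Multiplication by $\varpi$ identifies $H^i(\varpi\OF,W)$ with $H^i(W_0)$. Restriction and corestriction thus become maps
\[
\rho:H^i(W)\longrightarrow H^i(W_0),\qquad\tau:H^i(W_0)\longrightarrow H^i(W),
\]
natural in $W$. Put $\Nm=\sum_{x\in\OF/\varpi}u(x)\in\End_k(W)$. We use the following textbook facts about the abelian group $\OF\cong\Z_p^{ef}$; see \cite[Chapters~I and~III]{NSW}.
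\begin{enumerate}
\item[(C1)] We have $\tau\rho=q=0$, $\ \rho\tau=\Nm_*$, and $\tau(\xi)\cup\eta=\tau(\xi\cup\rho\eta)$.
\item[(C2)] Each $u(x):W\to W$ induces the identity on $H^i(W)$.
\item[(C3)] Cup product gives $H^i(k)=\bigwedge^i\Hom_{\F_p}(\OF/p,k)$.
\item[(C4)] On the line $H^{ef}(k)$, the map $\tau$ is a nonzero scalar $c$. Cup product and the form on $V$ give a perfect pairing $\langle\ ,\ \rangle:H^i(V)\times H^{ef-i}(V)\to H^{ef}(k)$ of finite-dimensional spaces.
\item[(C5)] $H^i(V)\ne0$ for $0\le i\le ef$.
\end{enumerate}
For (C5), we show by induction on $r$ that $H^i(\Z_p^r,V)\ne0$ for $0\le i\le r$. For $i=r$ this group is the space of coinvariants. For $i<r$ it surjects, by Hochschild--Serre, onto the $\Z_p$-invariants of $H^i(\Z_p^{r-1},V)$. In both cases we conclude because a nonzero finite-dimensional smooth $k$-representation of a pro-$p$ group has nonzero invariants and coinvariants.

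\subsection{The operators \texorpdfstring{$\bA_i$ and $\bB_i$}{A and B}}
Since $T=K_T\times\{t_{r,s}\}$, the rule $\Psi\mapsto\sum_{r,s}\Psi(t_{r,s})a^rb^s$ embeds the algebra $\HH_T(H^i(V))$ in the Laurent polynomial ring $\End_k(H^i(V))[a^{\pm1},b^{\pm1}]$.

By \eqref{eq:pi}, the maps $\pi_Y:V\to V_0$ and $\pi_X:V_0\to V$ are $\OF$-equivariant. For $g=t_{1,0}$, we have $K_{U,g}=\varpi\OF$, and $u\mapsto g^{-1}ug$ is division by $\varpi$. For $g=t_{0,1}$, we have $K_{U,g}=\OF$, and this map is multiplication by $\varpi$. Theorem~\ref{thm:GLn} therefore reads
\begin{equation}\label{eq:gens}
\SVi(T_2)=ab,\qquad\SVi(T_1)=\bA_ia+\bB_ib,\qquad\text{where}\quad
\bA_i=\tau\,\pi_{Y*},\quad\bB_i=\pi_{X*}\,\rho .
\end{equation}
Let $N_i$ be the least $n\ge1$ with $\bB_i^n=0$, or $\infty$ if there is none.

\subsection{Nilpotence of \texorpdfstring{$\bB_i$}{B}}

\begin{lem}\label{lem:nilp}
For $1\le i\le ef$, the index $N_i$ differs by at most one from $\nu_i=e-\lfloor(i-1)/f\rfloor$.
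\end{lem}

\begin{proof}
Write $\pi_X=\iota\lambda$, where $\iota:k\to V$ sends $1$ to $v_X$ and $\lambda:V_0\to k$ is the $v_X$-coordinate. Put
\[
\alpha=\iota_*:H^i(k)\to H^i(V),\qquad\beta=\lambda_*\rho:H^i(V)\to H^i(k).
\]
Then $\alpha\beta=\bB_i$. Since $\rho$ is natural and $\lambda\iota=1$, the reverse product $\bD=\beta\alpha$ is the map $\rho$ on $H^i(k)$.

By (C3), $\bD$ is the $i$-th exterior power of the transpose of multiplication by $\varpi$ on $\OF/p$. For $0\le n\le e$, multiplication by $\varpi^n$ has rank $(e-n)f$. So $\bD^n=0$ exactly when $(e-n)f<i$, that is, when $n\ge\nu_i$. The lemma now follows from
\[
\bB_i^{n+1}=\alpha\,\bD^n\beta,\qquad\bD^{n+1}=\beta\,\bB_i^n\alpha.\qedhere
\]
\end{proof}

\subsection{Adjointness}

\begin{lem}\label{lem:adj}
For $0\le i\le ef$ and $n\ge1$, we have $\bA_i^n=0$ if and only if $n\ge N_{ef-i}$.
\end{lem}

\begin{proof}
Let $\xi\in H^i(V)$ and $\eta\in H^{ef-i}(V)$. Take all cup products with respect to the form on $V$. By (C1), \eqref{eq:form} and (C4),
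\[
\langle\bA_i\xi,\eta\rangle=\tau(\pi_{Y*}\xi\cup\rho\eta)=\tau(\xi\cup\pi_{X*}\rho\eta)=c\,\langle\xi,\bB_{ef-i}\eta\rangle .
\]
So $\bA_i$ is adjoint to $c\,\bB_{ef-i}$ under a perfect pairing, and $c\neq0$.
\end{proof}

\subsection{The image of \texorpdfstring{$\SVi$}{S(V,i)}}

\begin{lem}\label{lem:orth}
For every Serre weight and every $i$, we have $\bA_i\bB_i=\bB_i\bA_i=0$.
\end{lem}

\begin{proof}
The product $\pi_Y\pi_X$ is $1$ if $\dim V=1$, and $0$ otherwise. Hence $\bA_i\bB_i=\tau(\pi_Y\pi_X)_*\rho$ is a multiple of $\tau\rho=0$.

The norm $\Nm$ takes values in $V^{K_U}$ and factors through $V_{K_U}$. So \eqref{eq:pi} gives $\pi_X\Nm\pi_Y=\Nm$. By (C1) and (C2), on $H^i(V)$ we have
\[
\bB_i\bA_i=\pi_{X*}\,\rho\tau\,\pi_{Y*}=(\pi_X\Nm\pi_Y)_*=\Nm_*=q=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\SVi(T_2^m)=(ab)^m$, which is nonzero by (C5). For $n\ge1$, \eqref{eq:gens} and Lemma~\ref{lem:orth} give
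\[
\SVi(T_1^nT_2^m)=\bA_i^n\,a^{m+n}b^m+\bB_i^n\,a^mb^{m+n}.
\]
A monomial $a^rb^s$ can occur only for $m=\min\{r,s\}$ and $n=|r-s|$. So the nonzero elements among the $\SVi(T_1^nT_2^m)$, with $n\ge0$ and $m\in\Z$, are linearly independent. Put
\[
R_i(V)=\max\{N_i,N_{ef-i}\}\ge1.
\]
By Lemma~\ref{lem:adj}, the kernel of $\SVi$ is generated by $T_1^{R_i(V)}$ if $R_i(V)$ is finite, and is zero otherwise. Moreover, the support of the image is the union of the cosets $K_Tt_{r,s}$ with
\[
-N_i<r-s<N_{ef-i}.
\]

The operator $\bB_0$ is the restriction of $\pi_X$ to $V^{K_U}$, which is the identity. So $N_0=\infty$. Also $\bA_0=\bA_0\bB_0=0$, so $N_{ef}=1$ by Lemma~\ref{lem:adj}. This proves (1).

Let $1\le i\le ef-1$. The symmetry $R_i(V)=R_{ef-i}(V)$ is clear from the definition. By Lemma~\ref{lem:nilp}, $R_i(V)$ differs by at most one from $\max\{\nu_i,\nu_{ef-i}\}=e-r_i$. This proves (2).
\end{proof}

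\subsection{The exact thickness and sharpness of the bounds}
The proof of the main theorem is complete. To find $R_i(V)$ exactly, we show that $\bB_i$ is itself an exterior power.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $\Lambda=k[[K_U]]$, a power series ring in $ef$ variables, with maximal ideal $\mm$. Let $\varphi$ be its endomorphism $u(x)\mapsto u(\varpi x)$. Let $J$ be the annihilator of $V$, so that $\varphi(\mm)\subseteq J$.

We have $V^{K_U}=kv_X$ and $\lambda(v_X)=1$. By Nakayama's lemma, $\lambda$ generates the dual module $V^\vee$, and so $V^\vee\cong\Lambda/J$. The transpose of $\pi_X$ is $\varphi$-semilinear and fixes $\lambda$, so it is the endomorphism of $\Lambda/J$ induced by $\varphi$. Hence the transpose of $\bB_i$ is the map induced by $\varphi$ on
\[
H^i(V)^\vee=\Tor_i^\Lambda(\Lambda/J,k).
\]

\emph{Step 1: generators of $J$.} Write $[t]$ for the Teichm\"uller lift of $t\in k_F$, and put
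\[
z_j=-\sum_{t\in k_F^\times}t^{-p^j}\bigl(u([t])-1\bigr),\qquad z_{m,j}=\varphi^m(z_j),\qquad w_j=z_j^{d_j+1}.
\]
On $\mm/\mm^2=k\otimes_{\F_p}\OF/p$, the map $\varphi$ is multiplication by $\varpi$. The images of the $z_j$ in $k\otimes_{\F_p}k_F$ form the basis dual to the embeddings $t\mapsto t^{p^j}$. So the $z_{m,j}$ with $0\le m<e$ are power series coordinates on $\Lambda$.

Identify the monomial $\bigotimes_jX^{d_j-c_j}Y^{c_j}$ with $Z^s$, where $s=\sum_jc_jp^j<q$. Then $u([t])$ acts by $Z\mapsto Z+t$. Orthogonality of the characters of $k_F^\times$ gives
\[
z_jZ^s=\binom{s}{p^j}Z^{s-p^j}=c_jZ^{s-p^j}\qquad(0\le j<f).
\]
So $w_j\in J$. The $w_j$, together with the $z_{m,j}$ for $1\le m<e$, form a regular sequence in $J$. They generate an ideal of colength $\prod_j(d_j+1)=\dim V$, so they generate $J$.

The Koszul complex of this sequence resolves $\Lambda/J$ and gives $\Tor_i^\Lambda(\Lambda/J,k)=\bigwedge^i(J/\mm J)$. Lift $\varphi|_J$ semilinearly to the degree-one term of the complex. The exterior powers of this lift form a chain map. Therefore the transpose of $\bB_i$ is $\bigwedge^i\bar\varphi$, where $\bar\varphi$ is the map induced by $\varphi$ on $J/\mm J$.

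\emph{Step 2: the Jordan form of $\bar\varphi$.} We have $\varphi(z_{m,j})=z_{m+1,j}$. If $d_j=0$, then $w_j=z_{0,j}$. If $d_j>0$, then $\varphi(w_j)=z_{1,j}^{d_j+1}\in\mm J$.

It remains to compute $z_{e,j}$ modulo $\mm J$. The map $\varpi\OF\to J/\mm J$, $x\mapsto u(x)-1$, is additive, so it kills $p\varpi\OF$. Choose $\gamma\in k_F^\times$ with $\varpi^e\equiv p[\gamma]\pmod{p\varpi}$. Then
\[
z_{e,j}\equiv-\sum_{t\in k_F^\times}t^{-p^j}\bigl(u(p[\gamma t])-1\bigr)=\gamma^{p^j}z_{j-1}^p\pmod{\mm J}.
\]
This is a nonzero multiple of $w_{j-1}$ if $d_{j-1}=p-1$, and it lies in $\mm J$ otherwise. For each $j$ we thus obtain, up to nonzero scalars, a Jordan chain
\[
(w_j,\text{ if }d_j=0)\ \mapsto\ z_{1,j}\ \mapsto\cdots\mapsto\ z_{e-1,j}\ \mapsto\ (w_{j-1},\text{ if }d_{j-1}=p-1)\ \mapsto\ 0
\]
of length $\ell_j$. The chains are disjoint. The remaining basis vectors of $J/\mm J$ are the $w_j$ with $0<d_j<p-1$, and $\bar\varphi$ kills them.

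For $n\ge1$, the rank of $\bar\varphi^{\,n}$ is therefore $\sum_j\max\{\ell_j-n,0\}$. The operator $\bB_i^n$ vanishes exactly when this rank is less than $i$. Since $R_i(V)=\max\{N_i,N_{ef-i}\}$, the theorem follows.
\end{proof}

\begin{remark}
Theorem~\ref{thm:exact} contains the examples of \cite[\S4.7]{BJPS}. For a twist of the trivial or the Steinberg weight, every $\ell_j$ equals $e$, so $R_i(V)=e-r_i$. Let $s(V)$ be the number of $j$ with $(d_{j-1},d_j)=(p-1,0)$. If $s(V)>0$, then $R_1(V)=e+1$. If $e\ge2$ and $0<d_j<p-1$ for all $j$, then $R_1(V)=e-1$.

It also sharpens \cite[Corollary~1.4]{BJPS}. For unramified $F$ and $1\le i\le f-1$, we get $R_i(V)=2$ if $\min\{i,f-i\}\le s(V)$, and $R_i(V)=1$ otherwise.
\end{remark}

\end{document}
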